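# Nucleation, arrest and coarsening in the zeta urn model near its critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study condensation in the zeta urn model at density $\rho_c+\varepsilon$, in the joint limit of small $\varepsilon$ and long times. For every inverse temperature $\beta>3$ we prove that the occupation probabilities pass through three universal scaling forms. The condensate nucleates at times of order $\varepsilon^{-(\beta+1)/2}$, following a law that we obtain in closed form. Its size distribution then freezes into an explicit profile of compact support. Diffusive coarsening begins only at times of order $\varepsilon^{-(\beta-1)}$. In this last regime we derive from the master equation, without a scaling hypothesis, the continuum dynamics whose similarity solution was found by Drouffe, Godrèche and Camia.

*Introduction.* The urn model of Bialas, Burda and Johnston [1] condenses above a critical density $\rho_c$. Drouffe, Godrèche and Camia [2] argued that at fixed $\varepsilon=\rho-\rho_c>0$ and long times, the fraction of boxes holding a large number $k$ of particles is
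$$f_k(t)\approx\frac{\varepsilon}{t}\,g\Big(\frac k{\sqrt t}\Big),\qquad g''+\Big(\frac u2-A+\frac\beta u\Big)g'+\Big(1-\frac\beta{u^2}\Big)g=0.\tag{1}$$
Their analysis was later extended to the critical density and to two-time quantities [3], and to zero-range processes [4–6]. The scaling forms in these works are postulated and then checked for consistency.

On the rigorous side, Schlichting [7] proved that the excess density escapes to infinite sizes, and asked which equation governs it. Self-similarity has been proved for product kernels, which have no fluid phase [8]. An absorbed diffusion has been derived for a fixed number of sites [9]. The neighbourhood of $\rho_c$ has been studied for finite systems in the stationary state [12].

Here we determine the scaling behaviour of $f_k(t)$ when $t\to\infty$ and $\varepsilon\to0$ together, from the birth of the condensate to its coarsening. This gives two scaling functions which precede (1), and shows that (1) is far from uniform in the density.

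The closest earlier picture comes from the Becker–Döring equations. There Penrose [10] constructed metastable states, and Farjoun and Neu [11] described successive eras of creation, growth and coarsening by formal asymptotics. In their setting the nucleation rate is exponentially small, and a slight drop of the supersaturation shuts it off. In the urn model the rate is a power law, nucleation and growth take place together, and diffusion survives in the last regime.

*Definitions.* A box with $k$ particles has weight $p_k>0$. We assume that
$$r_k=\frac{p_{k+1}}{p_k}<1,\qquad r_k=1-\frac\beta k+O(k^{-2}),\qquad\beta>3.\tag{2}$$
The critical equilibrium distribution $\pi_k=p_k/\sum_jp_j$ then behaves as $bk^{-\beta}$ for some $b>0$. Its mean is $\rho_c$, and its variance $\sigma^2$ is finite. The model of [2] is $p_k=(k+1)^{-\beta}$, for which $b=1/\zeta(\beta)$.

*Definition of the dynamics.* For infinitely many boxes, the heat bath rule gives [2]
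$$\dot f_k=J_{k-1}-J_k,\qquad J_k=zr_kf_k-f_{k+1},\qquad z=\frac{1-f_0}{\sum_kr_kf_k},\tag{3}$$
with $J_{-1}=0$. The fugacity $z$ is bounded, and we call $a=z-1$ the supersaturation. Thus $f(t)$ is the law of a walk $X_t$ which steps up at rate $zr_k$ and, if $k>0$, down at rate 1.

The tails $F_k=\sum_{j\ge k}f_j$ obey
$$\dot F_k=zr_{k-1}(F_{k-1}-F_k)-(F_k-F_{k+1})\quad(k\ge1),\qquad F_0=1.\tag{4}$$
For given $z(t)$ this system has a comparison principle, a device used for the Becker–Döring equations in [13].

We set
$$H=\sum_kf_k\ln\frac{f_k}{\pi_k},\qquad D=\sum_k\Big(\sqrt{f_{k+1}}-\sqrt{zr_kf_k}\Big)^2.\tag{5}$$
Up to a change of time, (3) is the exchange model of [7] with kernel $K(k,l)=r_l$. By that work it has a unique solution, which conserves the density and for which $H$ is a Lyapunov function. The dissipation is $\sum_kJ_k\ln(zr_kf_k/f_{k+1})\ge D$. Hence
$$H(t)+\int_{t'}^tD\le H(t')\quad(t'\le t),\qquad |a|+|f_0-\pi_0|\le C\sqrt H,\tag{6}$$
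where the second bound follows from Pinsker's inequality. At bounded density $H$ is bounded.

We allow any family of initial conditions such that
$$\sum_kkf_k(0)=\rho_c+\varepsilon,\qquad F_k(0)\le C_0k^{-\gamma},\qquad\gamma>\frac{\beta+1}2,\tag{7}$$
with $C_0$ and $\gamma$ independent of $\varepsilon$. This includes Poisson data and the quench from infinite temperature. Decreasing $\gamma$ if necessary, we have $2<\gamma<\beta-1$.

*The three scaling regimes.* Put $q=2/(\beta+1)$ and
$$a_0=\frac\varepsilon{\sigma^2},\qquad I=\frac{b\,a_0^{\beta+1}}{\Gamma(\beta+1)},\qquad t_n=\Big(\frac{q\sigma^2}I\Big)^{1/2},\qquad\ell=a_0t_n,\qquad\nu=It_n.\tag{8}$$
These will be the initial supersaturation, the nucleation rate, the nucleation time, the size of the condensed boxes and their fraction. One has
$$t_n\propto\varepsilon^{-(\beta+1)/2},\qquad \ell\propto\varepsilon^{-(\beta-1)/2},\qquad \nu\propto\varepsilon^{(\beta+1)/2},\qquad \nu\ell=q\varepsilon .$$
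Since $\beta>3$, the scales are ordered as $\varepsilon^{-2}\ll t_n\ll\ell^2$.

For $0<s\le\infty$ define $\alpha(s)$ and $G(x,s)$ by
$$\alpha(s)=(\cosh s)^{-2/(\beta+1)},\qquad x=\int_{G(x,s)}^{\tanh s}\frac{dw}{(1-w^2)^{\beta/(\beta+1)}},\tag{9}$$
with $G=0$ when $x$ exceeds the integral taken from 0. We describe the condensate by
$$G_\varepsilon(x,t)=\frac1\nu\sum_{k>x\ell}f_k(t).$$

**Theorem.** *Assume (2) and (7), fix $x>0$, and let $\varepsilon\to0$.*

*(i) Nucleation. For every $s>0$, $G_\varepsilon(x,st_n)\to G(x,s)$. Moreover $a(st_n)/a_0\to\alpha(s)$ in $L^1$ on bounded intervals of $s$.*

*(ii) Arrest. If $t_n\ll t\ll\ell^2$, then $G_\varepsilon(x,t)\to G(x,\infty)$.*

*(iii) Coarsening. Let $Y_0$ have tail $G(\cdot,\infty)$, and let $B$ be an independent Brownian motion. There is exactly one continuous function $\Lambda$, with $\Lambda(0)=0$, such that the process*
$$Y_\tau=Y_0+\Lambda(\tau)+\sqrt2\,B_\tau-\beta\int_0^\tau\frac{d\tau'}{Y_{\tau'}},\tag{10}$$
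*absorbed at 0, has the constant mean $1/q$. If $t/\ell^2\to\tau>0$, then $G_\varepsilon(x,t)\to P(Y_\tau>x)$. The mean size of the surviving boxes satisfies*
$$\sqrt\tau\le E(Y_\tau\mid Y_\tau>0)\le C\sqrt{1+\tau}.\tag{11}$$

The mechanism is as follows. The fluid stores an excess density $\sigma^2a$. Boxes cross the unstable size $\beta/a$ at a rate proportional to $a^{\beta+1}$, then grow at speed $a$ and drain the fluid. Once the fluid is exhausted, the boxes are too large for diffusion to act before the time $\ell^2$.

The next five sections give the proof. Constants $C,c$ do not depend on $\varepsilon$. We fix $0<\eta<\min(1,\beta-3)$. We also fix $\kappa>0$, small enough in terms of $\beta,\gamma,\eta$ for the finitely many comparisons of exponents made below.

*Relaxation of the fluid.* We first use the dissipation to compare the small boxes with an equilibrium, in the spirit of [14]. For $L\ge2\rho_c+3$ put
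$$m_L=\sum_{k>L}(k-\rho_c)f_k\ge\frac12\sum_{k>L}kf_k,\qquad R=L^{2-\beta}+L^{1-\eta/2}\sqrt D+L^3D.$$
We claim that, whenever $aL\le1$,
$$|\sigma^2a+m_L-\varepsilon|\le C\big(|a|H^{\eta/2}+R\big),\tag{12}$$
$$H\le C\Big(a^2+R^2+(L^2D+L^{1-\beta})\ln L+\sum_{k>L}f_k\ln k\Big).\tag{13}$$

Let $\varphi=f_0/\pi_0$ and $e_k=\sqrt{f_k}-\sqrt{\varphi\pi_kz^k}$. Then $e_0=0$ and $\sum_k(e_{k+1}-\sqrt{zr_k}\,e_k)^2=D$. For $k\le L$ we have $z^k\le3$, so the Cauchy–Schwarz inequality gives $e_k^2\le3kD$. Consequently
$$\sum_{k\le L}(k+1)\,|f_k-\varphi\pi_kz^k|\le CR.$$
Next, $|z^k-1-ka|\le C|ka|^{1+\eta}$ for $k\le L$, and $|a|L^{3-\beta}\le L^{2-\beta}+|a|^{1+\eta}$. Therefore
$$\sum_{k\le L}(k-\rho_c)\pi_kz^k=\sigma^2a+O\big(|a|^{1+\eta}+L^{2-\beta}\big).$$
Together with $\sum_k(k-\rho_c)f_k=\varepsilon$ and (6), this proves (12).

For (13), the inequality $y\ln y-y+1\le C(1+\ln_+y)(\sqrt y-1)^2$ gives
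$$H\le C\sum_k\ln(k+2)\big(\sqrt{f_k}-\sqrt{\pi_k}\big)^2.$$
For $k>L$ the square is at most $f_k+\pi_k$. For $k\le L$ it is at most $2e_k^2+C\pi_k(k^2a^2+(\varphi-1)^2)$. Normalisation gives $|\varphi-1|\le C(|a|+R+\sum_{k>L}f_k)$, and (13) follows.

We now follow the solution up to $t_0=\varepsilon^{-2}$. At each time put
$$\lambda=\tfrac14+3\kappa,\qquad\delta=D+\varepsilon^{1/\lambda},\qquad L=\delta^{-1/4+\kappa},$$
so that $\varepsilon+R\le C\delta^\lambda$ for small $\delta$.

Observe that $H\to0$ as $\delta\to0$, provided that either $a\ge0$ or $F_k\le Ck^{-\gamma}$. Indeed, states of bounded density form a compact set in $\ell^1$, on which $z$ and $H$ are continuous. A limit point has $D=0$, so it is proportional to $\pi_kz^k$ with $z\le1$. In the first case $z=1$ at once. In the second case the limit has density $\rho_c$, which again forces $z=1$.

Suppose that $a>0$ and that $\delta$ is small. If $aL>1$, then (12) with $1/a$ in place of $L$ gives $a\le C\delta^\lambda$, and so $aL\le C\delta^{4\kappa}<1$. This contradiction shows that $aL\le1$. Then (12) and (13) yield
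$$a+m_L\le C\delta^\lambda,\qquad H\le C\delta^{1/2+\kappa},$$
where we used $\sum_{k>L}f_k\ln k\le2m_L(\ln L)/L$.

If $\delta\ge2D$, this gives $a\le C\varepsilon$. Otherwise it gives $a^2\le CD\delta^{2\lambda-1}\le CDH^{-\omega}$, with $\omega=(1-12\kappa)/(1+2\kappa)<1$. The last bound is trivial when $\delta$ is not small. By (6), the integral of $DH^{-\omega}$ is bounded, and so
$$\int_0^{t_0}a_+^2\,dt\le C.$$

Choose $k_0$ large, with $1-r_{k-1}\ge\beta/(k+k_0)$ for all $k\ge1$. Since $\gamma+1<\beta$, the right side of (4) evaluated on $U_k=(k+k_0)^{-\gamma}$ is at most
$$U_k\Big(\frac{Ca_+}{k+k_0}-\frac c{(k+k_0)^2}\Big)\le Ca_+^2U_k.$$
By comparison, $F_k\le Ck^{-\gamma}$ on $[0,t_0]$.

With this tail bound, (12) gives $|a|\le C\delta^\lambda$ for either sign of $a$, and (13) gives $H\le C(\varepsilon^2+\sqrt D)$. By (6), $H(t)\le C(\varepsilon^2+1/t)$ on $[0,t_0]$. In particular $\int_0^{t_0}|a|\le C/\varepsilon\ll\ell$, so this interval plays no part in the $L^1$ statement of (i). We have proved that
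$$F_k(t_0)\le Ck^{-\gamma},\qquad\sup_{t\ge t_0}|a|\le C\varepsilon,\qquad\int_{t_0}^\infty D\le C\varepsilon^2.\tag{14}$$

From now on $L=\varepsilon^{\kappa-1}$ and $K=\lceil1/\varepsilon\rceil$. Call a time $t\ge t_0$ *good* if $D\le\varepsilon^{4-\kappa}$. The bad times have total length $O(\varepsilon^{\kappa-2})$. Uniformly over good times, (12) and (13) become
$$\sigma^2a+m_L=\varepsilon+o(\varepsilon),\qquad H\le C\Big(a^2+\sum_{k>L}f_k\ln k\Big)+o(\varepsilon^2).\tag{15}$$

*Crossing the barrier.* For $v>0$ let
$$\chi^v_k=\frac1{Z_v}\sum_{j=1}^k\frac1{\pi_j(1+va_0)^j},$$
where $Z_v$ is chosen so that $\chi^v_\infty=1$. This is the sum behind the classical Becker–Döring nucleation rate [10]. A Riemann sum shows that $1/Z_v\sim v^{\beta+1}I$. Writing $\langle\cdot\rangle$ for averages over $f$, we find from (3)
$$\frac d{dt}\langle\chi^v\rangle=\frac{f_0}{\pi_0Z_v}+(a-va_0)\sum_kr_kf_k(\chi^v_{k+1}-\chi^v_k).\tag{16}$$

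By (14) there is a constant $v_1$ with $a\le v_1a_0$ after $t_0$. Then $\chi^{v_1}(X_t)$, stopped when the box empties, is a supermartingale. Starting from $j$ at any time after $t_0$, we obtain
$$P(\text{reach size}\ge k\text{ before }0)\le C\min(1,j/k)^{\beta+1}\qquad(k\le K).\tag{17}$$

We also need a bound for boxes which do empty. Let $t'\ge t_0$ and $1/\ell\le\bar a\le C\varepsilon$. Suppose that on an interval starting at $t'$, of length at most $S\ell^2$, one has $|a|\le\bar a$ and $|\int_{t'}^ta|\le S\ell$. We claim that on this interval
$$P\big(X_t\ge k,\ X\text{ vanishes somewhere in }[t',t]\big)\le Ck^{1-\beta}+C_S\,\bar a^\beta\ell\,e^{-k/\ell}.\tag{18}$$

By monotone coupling it suffices to bound the tail of the walk started from 0 at time $t'$. With $j_0=\lceil1/\bar a\rceil$, put
$$V_k=\sum_{j\ge k}\frac{\pi_j}{\pi_0}(1+\bar a)^j\min\big(1,(2-j/j_0)_+\big),\qquad W_k=\exp\Big(\frac{\int_{t'}^ta-k}\ell+C\frac{t-t'}{\ell^2}\Big).$$
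The right side of (4) evaluated on $V$ is nonpositive, except for $j_0<k\le2j_0$, where it is at most $C\bar a^{\beta+1}$. For $W$, the left side of (4) exceeds the right side by at least $z(1-r_{k-1})W_k/\ell$. This margin is positive everywhere, and is at least $c_S\bar a/\ell$ for $k\le2j_0$. Hence $V+C_S\bar a^\beta\ell W$ is a supersolution. It is at least 1 at $k=0$, which proves (18).

We apply (17) and (18) from time $t_0$, with $\bar a=C\varepsilon$. Since $\varepsilon^\beta\ell\propto\nu$, we get
$$F_k(t)\le Ck^{-\gamma}+C_S\nu\qquad(k\le K,\ t_0\le t\le St_n).\tag{19}$$
Condition (7) means that $\varepsilon^\gamma=o(\nu)$. Thus $\langle\min(1,\varepsilon(k+1))^\beta\rangle$ is $O(\nu)$ on this interval, and it is $o(\nu)$ at $t_0$ by (14). Two further consequences will be used. The boxes with $L<k\le3/\varepsilon$ carry a density $o(\varepsilon)$. The last term of (16), integrated in absolute value over the bad times, is $O(\varepsilon^2\nu\,\varepsilon^{\kappa-2})=o(\nu)$.

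*Nucleation.* We set $t=st_n$, and note that $t_0/t_n\to0$. Let $\theta$ be smooth and nondecreasing, with $\theta(y)=0$ for $y\le2$ and $\theta(y)=y$ for $y\ge3$. Put $\xi_k=\theta(\varepsilon k)/(\varepsilon\ell)$. For $\phi(x)=x$ or $\phi(x)=1-e^{-\mu x}$ with $\mu>0$, define $Q_\phi=\langle\phi(\xi_k)\rangle/\nu$.

Since $zr_k-1=a+O(1/k)$, Taylor's formula gives
$$\frac{dQ_\phi}{ds}=\frac1\nu\sum_{k\ge K}f_k\Big[\frac a{a_0}\phi'(\xi_k)+O\Big(\frac1{\varepsilon k}+\frac1{\varepsilon\ell}\Big)\Big].\tag{20}$$
By (14) and (19), $Q_\phi$ starts from $o(1)$ and is uniformly Lipschitz on bounded intervals. Along a subsequence, $Q_x$ therefore converges locally uniformly. At good times, (15) reads $a/a_0=1-qQ_x+o(1)$. Hence $a/a_0$ converges, uniformly on good times and in $L^1$, to a continuous function $\alpha$ with $\alpha(0)=1$. It remains to identify $\alpha$.

Take $S$ such that $\alpha>0$ on $[0,S]$, and integrate (16) with $0<v<\min\alpha$. The left side gives $O(\nu)$. At good times $a-va_0\ge c\varepsilon$. For fixed $y$ and $k\le y/\varepsilon$, one has $\chi^v_{k+1}-\chi^v_k\ge c_y\varepsilon(\varepsilon k)^\beta$. Therefore
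$$\int_{t_0/t_n}^S\frac1\nu\sum_{k\le y/\varepsilon}(\varepsilon k)^\beta f_k\,ds\le\frac{C_{S,y}}{\varepsilon^2t_n}\longrightarrow0.\tag{21}$$
Letting $y\to\infty$ afterwards, we see that the error term in (20) tends to zero in $L^1$. So does $(\langle\chi^v\rangle-F_K)/\nu$, for every $v>0$.

By (16), $\langle\chi^{v_1}\rangle/\nu$ starts from $o(1)$ and has an $s$-derivative bounded above. By Helly's theorem, it converges in $L^1$ along a further subsequence to a function $N(s)\le Cs$. Then $F_K/\nu$ and all the $\langle\chi^v\rangle/\nu$ converge to this same $N$.

The sign of the last term of (16) now shows that, in the sense of distributions, $N'\ge v^{\beta+1}$ on $\{\alpha>v\}$ and $N'\le v^{\beta+1}$ on $\{\alpha<v\}$. Here $v$ is arbitrary and $\alpha$ is continuous. Combining this with (20) for $\phi=x$, we obtain
$$N'=\alpha^{\beta+1},\qquad\alpha'=-q\alpha N,\qquad N(0)=0,\qquad\alpha(0)=1.\tag{22}$$
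The unique solution is $N=\tanh s$, $\alpha=(\cosh s)^{-q}$. Since $\alpha$ never vanishes, $S$ is arbitrary. Since the limit is unique, the whole family converges.

For $\phi=1-e^{-\mu x}$, the limit of (20) is $Q'=\mu\alpha(N-Q)$. Its solution is
$$Q(s)=\int_0^s\Big(1-e^{-\mu\int_u^s\alpha}\Big)\,dN(u).$$
By the continuity theorem for Laplace transforms, $G_\varepsilon(x,st_n)\to\tanh u$, where $\int_u^s\alpha=x$. The limit is zero if there is no such $u\ge0$. The substitution $w=\tanh u$ gives (9), and (i) is proved.

*Arrest and coarsening.* By (i), (21) and a diagonal argument, we can choose good times $t_1$, with $t_1/t_n\to\infty$ as slowly as we wish, at which
$$a=o(\varepsilon),\qquad F_K\sim\nu,\qquad\sum_{k<K}(\varepsilon k)^\beta f_k=o(\nu).\tag{23}$$
We can also require that $X_{t_1}/\ell$, conditioned on $X_{t_1}\ge K$, converge in law to $Y_0$, with convergence of the means. By (22), $EY_0=\int_0^\infty\alpha N\,ds=1/q$.

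It follows from (23) that the fraction $F$ of boxes above $L$ is $O(\varepsilon^{-\kappa\beta}\nu)$. Jensen's inequality gives $\sum_{k>L}f_k\ln k\le F\ln(\rho/F)=o(\varepsilon^2)$. Thus $H(t_1)=o(\varepsilon^2)$ by (15), and by (6)
$$\bar a:=\max\Big(\frac1\ell,\ \sup_{t\ge t_1}|a|\Big)=o(\varepsilon).$$

Write $t=t_1+\tau\ell^2$ and $\Lambda^\varepsilon(\tau)=\ell^{-1}\int_{t_1}^ta$. Fix $T$ and $S>T$. We work up to $T_\varepsilon$, the smaller of $T$ and the first time at which $|\Lambda^\varepsilon|=S$. Two classes of boxes carry a negligible density above the size $L$.

- Boxes which have been empty since $t_1$ carry at most $CL^{2-\beta}+C_S\bar a^\beta\ell^2=o(\varepsilon)$, by (18).
- Boxes which were below $K$ at $t_1$ and have not emptied also carry $o(\varepsilon)$. By (17) and (23), the fraction reaching $L$ is $O(\varepsilon^{-\kappa\beta}\nu)=o(\varepsilon/K)$, and the fraction reaching $K$ is $o(\nu)$. The mean size of the latter stays below $K+2S\ell$, because $X_t-\int a$ is a supermartingale until the box empties.

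Let $Y^\varepsilon_\tau$ be $X_t/\ell$, conditioned on $X_{t_1}\ge K$ and stopped at 0. These estimates and (15) give, uniformly for $\tau\le T_\varepsilon$,
$$G_\varepsilon(x,t)=P(Y^\varepsilon_\tau>x)+o(1),\qquad EY^\varepsilon_\tau=\frac1q+o(1).\tag{24}$$
The second relation is first obtained at good times. It extends to all times because every bad time lies between two good times a distance $O(\varepsilon^{\kappa-2})$ apart, and within such a gap the mean can increase only by $o(1)$.

Until absorption,
$$Y^\varepsilon_\tau=Y^\varepsilon_0+\Lambda^\varepsilon(\tau)+M^\varepsilon_\tau-\int_0^\tau\ell z(1-r_X)\,d\tau'.\tag{25}$$
The martingale $M^\varepsilon$ has jumps of size $1/\ell$ and bracket $\int(1+zr_X)\,d\tau$. After absorption we continue it as an independent copy of $\sqrt2B$. The walk spends a bounded mean time in any fixed finite set before absorption, so the bracket tends to $2\tau$. The martingale central limit theorem [15] gives $(Y_0^\varepsilon,M^\varepsilon)\to(Y_0,\sqrt2B)$ in law. The bound $Y^\varepsilon\le Y_0^\varepsilon+S+|M^\varepsilon|$ gives uniform integrability.

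Conservation of the mean makes the $\Lambda^\varepsilon$ equicontinuous as $\varepsilon\to0$. To see this, consider intervals $[\tau_1,\tau_2]$ whose length tends to zero. A decrease of $\Lambda^\varepsilon$ by a fixed $d>0$ would lower the mean by at least $E\min(Y^\varepsilon_{\tau_1},d)-o(1)$. This is bounded away from zero by uniform integrability, contrary to (24). All decreases within the interval are therefore $o(1)$.

Hence, with probability tending to 1, a walker starting above $d$ stays above $d/2$ and is displaced by $\Lambda^\varepsilon(\tau_2)-\Lambda^\varepsilon(\tau_1)+o(1)$. The other walkers lose at most $d$. By (24), the increment of $\Lambda^\varepsilon$ is at most $Cd+o(1)$ for every small $d$, as required.

Along a subsequence, then, $T_\varepsilon\to T^*$ and $\Lambda^\varepsilon\to\Lambda$ uniformly, with $\Lambda$ continuous. We use Skorokhod's representation to make the convergence of $(Y_0^\varepsilon,M^\varepsilon)$ almost sure. Let $Y_\tau(y)$ be the solution of (10) started from $y$, taken to be zero for $y\le0$.

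Because $-\beta/y$ is increasing, Gronwall's lemma shows that a positive subsolution of the integral equation (10) stays below the solution, and that a supersolution stays above it. By (2), for any $d>0$ and small $\varepsilon$, the integrand in (25) is at least $\beta/(Y^\varepsilon+d/2)$. When $Y^\varepsilon>d/2$, it is at most $\beta/(Y^\varepsilon-d/2)$. Applying the comparison to $Y^\varepsilon\pm d/2$ gives
$$Y_\tau(Y_0-d)\le Y^\varepsilon_\tau\le Y_\tau(Y_0+d).$$
The monotone function $y\mapsto Y_\tau(y)$ has at most countably many jumps, and $Y_0$ has a density and is independent of $B$. Therefore $Y^\varepsilon_{\tau_\varepsilon}\to Y_\tau$ almost surely whenever $\tau_\varepsilon\to\tau$ with $\tau_\varepsilon\le T_\varepsilon$. By (24), $EY_\tau=1/q$ on $[0,T^*]$.

We show in the next section that $0\le\Lambda\le C_T$, with $C_T$ independent of $S$, and that $\Lambda$ is unique. Taking $S>C_T$ then gives $T_\varepsilon=T$ for small $\varepsilon$, and uniqueness gives convergence of the whole family. With (24), this proves the existence and convergence statements in (iii). It also proves (ii), on choosing $t_1\le t$ and letting $\tau_\varepsilon\to0$.

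*The limiting diffusion.* Let $\Lambda$ be any continuous function with $\Lambda(0)=0$ for which (10) has mean $1/q$.

First, $\Lambda$ is nondecreasing. Otherwise there is an interval on which it never exceeds its value at the left end. Optional stopping in (10) then shows that the mean strictly decreases there.

Second, the solution with $\Lambda=0$ survives until $T$ with some probability $c_T>0$. On that event, comparison gives $Y_\tau\ge\Lambda(\tau)$. Thus $\Lambda\le1/(qc_T)$ up to time $T$.

Third, the dynamics preserves log-concavity. The density of $Y_0$ at $x=\int_u^\infty\alpha$ is $\alpha(u)^\beta$. Its logarithmic derivative $\beta q\tanh u/\alpha(u)$ decreases with $x$, so this density is log-concave. Since $1/y$ is convex, an average of two surviving solutions of (10) is a subsolution for the averaged data. Hence $Y_\tau$ is a concave function of the starting point and the Brownian path, on the convex set where it is positive.

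We apply the theorem of Prékopa and Borell [16]: integrating some variables of a log-concave function against a log-concave measure, such as Wiener measure, leaves a log-concave function. It follows that $P(Y_\tau>y)$ is log-concave in $y\ge0$. It also follows that the mean position at a later time is log-concave in the starting point.

We now prove uniqueness. Suppose that $\Lambda_1$ and $\Lambda_2$ agree on $[0,\tau_0]$ and on no longer interval. After relabelling, there are times $\tau\downarrow\tau_0$ at which
$$\Delta:=\Lambda_1(\tau)-\Lambda_2(\tau)=\max_{[0,\tau]}|\Lambda_1-\Lambda_2|>0.$$
Write $Y=Y_{\tau_0}$ and $n=P(Y>0)>0$. Let $\psi(y)$ be the mean at time $\tau$ of the process driven by $\Lambda_2$ and started from $y$ at time $\tau_0$, with $\psi=0$ for $y\le0$.

The $\Lambda_1$-process started from $y$ stays above the $\Lambda_2$-process started from $y-\Delta$. If the latter survives, the gap at time $\tau$ is at least $2\Delta$. Both solutions have mean $1/q$, so
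$$E[\psi(Y)-\psi(Y-\Delta)]\ge(2n+o(1))\,\Delta.\tag{26}$$

The left side equals $\int P(y<Y\le y+\Delta)\,d\psi(y)$, and we split this integral at a small $y_0$. As $\tau\downarrow\tau_0$, $\psi(y)-y\to0$ uniformly on $y\ge y_0/2$. A nonzero log-concave tail is Lipschitz near the origin, so the part $y\le y_0$ is at most $C\Delta(y_0+o(1))$. For $y>y_0$ and small $h$, log-concavity gives
$$\psi'(y)\le\frac{\psi(y)}{\psi(y-h)}\cdot\frac{\psi(y)-\psi(y-h)}h.$$
Hence $\sup_{y>y_0}\psi'\le1+o(1)$, and the part $y>y_0$ is at most $(n+o(1))\Delta$. For $Cy_0<n$ this contradicts (26), and uniqueness follows.

It remains to prove (11). Put $n(\tau)=P(Y_\tau>0)$, $\bar Y=1/(qn)$ and $\Sigma=EY_\tau^2$. Constancy of the mean and the Cauchy–Schwarz inequality give
$$n\,d\Lambda=\beta E[Y^{-1};Y>0]\,d\tau\ge\beta qn^2\,d\tau.$$
By Itô's formula,
$$d\Sigma=\frac2q\,d\Lambda-2(\beta-1)n\,d\tau\ge2n\,d\tau\ge\frac{2\,d\tau}{q^2\Sigma},$$
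and so $\Sigma\ge2\sqrt\tau/q$. A positive variable with a log-concave tail has second moment at most twice its squared mean [17]. Thus $\Sigma\le2n\bar Y^2=2\bar Y/q$, which gives $\bar Y\ge\sqrt\tau$.

Conversely, the hazard rate of the survivors is increasing, so at $y<\bar Y$ it is at most $1/(\bar Y-y)$. At least three quarters of the survivors therefore lie above $\bar Y/8$. Since $\Lambda$ is nondecreasing, comparison and Brownian scaling show that at least two thirds of these survive for a further time $c\bar Y^2$. Hence $\bar Y(\tau+c\bar Y(\tau)^2)\le2\bar Y(\tau)$. As $\bar Y$ is nondecreasing, iteration gives $\bar Y\le C\sqrt{1+\tau}$. This completes the proof of the theorem.

*Discussion.* The three scaling forms depend on $\beta$ alone. The other details of the weights enter only through $b$ and $\sigma^2$ in (8), and the initial condition is forgotten.

The density of (10) obeys, in the weak sense, $\partial_\tau P=\partial_x^2P+\partial_x[(\beta/x-\dot\Lambda)P]$. Substituting $P=\tau^{-1}g(x/\sqrt\tau)$ and $\Lambda=2A\sqrt\tau$ gives the differential equation in (1). Part (iii) thus derives the continuum dynamics underlying [2], together with its initial condition and its growth exponent $1/2$. It answers the question of [7] for this model in the near-critical limit.

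The theorem also limits the range of validity of (1). Equating the density carried by (1) with that of the critical tail beyond $\sqrt t$ would suggest that (1) applies once $t\gg\varepsilon^{-2/(\beta-2)}$. In fact the excess density remains in the fluid for $\varepsilon^{-2}\le t\ll t_n$. For $t_n\ll t\ll\ell^2$ it sits in boxes of size of order $\ell\gg\sqrt t$. The form (1) therefore cannot set in before times of order $\varepsilon^{-(\beta-1)}$. At $\beta=4$, the value used in [2], the naive estimate is $\varepsilon^{-1}$, whereas nucleation takes a time $\varepsilon^{-5/2}$ and coarsening starts at $\varepsilon^{-3}$.

We have not proved that the law of $Y_\tau/\sqrt\tau$, conditioned on survival, tends to the profile $g$ as $\tau\to\infty$. Nor have we treated the limit $t\to\infty$ at fixed $\varepsilon$. The range $2<\beta\le3$, where $\sigma^2$ is infinite and the scales (8) are not defined, requires a separate analysis.
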